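\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{{\rm d}}\newcommand{\ii}{{\rm i}}\newcommand{\e}{{\rm e}}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}\newcommand{\gs}{\gtrsim}
\newcommand{\BigO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cF}{\mathcal F}
\newcommand{\bG}{\mathbf G}\newcommand{\bv}{\mathbf v}\newcommand{\bff}{\mathbf f}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jx}{\langle x\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
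\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[The range of spectral exactness in domain truncations]{The range of spectral exactness in domain truncations of Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine up to which energy the eigenvalues of a Schr\"odinger operator in $\R^d$ with a complex potential of growth $|x|^\gamma$ are reproduced by its truncation to a ball of radius $s$. The threshold is $s^{\gamma/d}$, rather than the energy $s^\gamma$ at the artificial boundary. Below it, all eigenvalues converge with an explicit uniform rate. For $d\geq2$ and generic lower order perturbations of $\e^{\ii\theta}|x|^\gamma$, the exponent in this rate is optimal, and along a sequence of radii new diverging eigenvalues appear at the energy $s^{\gamma/d+o(1)}$. No other choice of boundary conditions can raise the threshold.
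\end{abstract}

\maketitle

\section{Introduction}

A computation of the spectrum of a non-self-adjoint differential operator in $\R^d$ normally begins with a truncation to a bounded domain, and it ends with the question of which computed eigenvalues can be trusted. We study this question for Schr\"odinger operators $-\Delta+Q$ with a complex potential $Q$ growing at infinity. Our guiding example is the rotated oscillator with a lower order perturbation,
\begin{equation}\label{T.intro}
T=-\Delta+\e^{\ii\theta}|x|^2+q(x),\qquad q=o(|x|^2),\quad \nabla q=o(|x|^3),
\end{equation}
where $0\le\theta\le\pi/2$, and its Dirichlet truncations $T_s$ to the balls $B_s$.

The analysis of such truncations started in \cite{BM}. For a wide class of potentials, $T_s$ converges to $T$ in the norm resolvent sense, so the approximation is spectrally exact \cite{BST}. Rates of convergence are given in \cite{BST,SS}. (For operators with essential spectrum see \cite{BMT,CM}.) These results treat one bounded region of $\C$ at a time, and their constants depend on that region through norms of resolvents and spectral projections.

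This leaves room for eigenvalues of $T_s$ that diverge as $s\to\infty$ and approximate nothing. Semor\'adov\'a and Siegl \cite{SS}, developing an idea from \cite{BHHR}, found families of them with Airy type asymptotics. These are generated by the artificial boundary and their modulus is comparable to the size of $Q$ there, which is $s^2$ in \eqref{T.intro}. The one dimensional and radial computations in \cite{SS} revealed no other diverging eigenvalues, and their possible existence was left open. One might therefore expect that $T_s$ is reliable up to a fixed fraction of the boundary energy, as it is for real potentials.

We show that this expectation is wrong in every dimension $d\ge2$, and we find the correct range. For \eqref{T.intro} and $1\ll R\le cs^{2/d}$, all eigenvalues of $T$ and $T_s$ of modulus at most $R$ can be paired, with multiplicities, so that
\begin{equation}\label{rate.intro}
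|\la_j-\la_{j,s}|\le CR\exp(-cs^2/R^d).
\end{equation}
On the other hand, for $d\geq 2$ and a generic $q$ there are radii $s\to\infty$ and energies $R=s^{2/d+o(1)}$ at which $T_s$ has $R^{d-o(1)}$ eigenvalues with
\begin{equation}\label{bad.intro}
|\la|\approx R,\qquad \dist(\la,\sigma(T))\ge R^{1-o(1)}.
\end{equation}
Up to the $o(1)$ in the exponents, both their number and their distance from the true spectrum are as large as possible. Thus in any dimension only about $s^2$ eigenvalues are guaranteed to be correct, against about $s^{2d}$ for real potentials.

For general $Q$, denote the modulus of the first spurious eigenvalue by
\begin{equation}\label{Lambda}
\Lambda(s):=\inf\{|\la|:\ \la\in\sigma(T_s),\ \dist(\la,\sigma(T))\ge1\}.
\end{equation}
For all potentials with $|Q|\gs|x|^\gamma$ and the usual regularity (Assumption~\ref{asm:Q}) we prove
\begin{equation}\label{main.intro}
\liminf_{s\to\infty}\frac{\log\Lambda(s)}{\log s}\ge\frac\gamma d ,
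\end{equation}
and \emph{equality holds} for $d\ge2$ and generic lower order perturbations of $\e^{\ii\theta}|x|^\gamma$. In particular, boundary models cannot describe all diverging eigenvalues in general. Dirichlet conditions are not to blame: above the threshold, the restriction of $Q$ to $B_s$ does not determine the spectrum even approximately. The effect is absent for $d=1$ and for radial potentials (Remark~\ref{rem:radial}), which is consistent with the computations in \cite{SS}. We do not settle the open question for the particular examples considered there.

The threshold has a simple origin. In \eqref{T.intro} there are $m\ls R^d$ states below the energy $R$, and the boundary perturbs them by $\delta=\exp(-cs^2)$. Eigenvalues of an $m\times m$ matrix then move by at most about $\delta^{1/m}$, which is attained for a Jordan block, cf.~\cite{DH}. We turn this into a proof of \eqref{rate.intro} using determinants, as in the Markus--Matsaev theory \cite{Ma}.

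The main work is the converse. It needs a Jordan block of almost the size allowed by Weyl's law, and an error that is merely smaller than all powers of $R$ could destroy such a block. We arrange many small complex wells along a path filling a cube, describe their interaction by an explicit matrix, and remove all errors exactly by the implicit function theorem. Several ingredients are borrowed. The reduction to a matrix is multiple scattering \cite{Fo} written as a Grushin problem \cite{SZ}. The correction step follows Arnold's versal deformation of a Jordan block \cite{Ar} and Colin de Verdi\`ere's stable realization of finite spectra \cite{CdV}. The degree argument for a single well is modelled on \cite{Fr}. Sums of distant complex wells were used to create eigenvalues in \cite{Bo,Cu}.

Section~\ref{sec:prelim} collects known facts. The uniform convergence is Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. In Section~\ref{sec:div} we state the converse results, Theorems~\ref{thm:generic} and \ref{thm:info}, and reduce them to Proposition~\ref{prop:main}, which is proved in Section~\ref{sec:constr}. Two standard inequalities are derived in the Appendix.

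\subsection{Notation}
We write $\jx=(1+|x|^2)^{1/2}$, $B_r=\{|x|<r\}$, and use $\ls$, $\gs$, $\approx$ for inequalities up to constants. The constants $c,C>0$ may change from line to line. Besides the inner product $\langle\cdot,\cdot\rangle$ we use the bilinear pairing $(f,g)=\int fg$. Eigenvalues are counted with algebraic multiplicity. Throughout,
\[
\nu:=1+\frac\gamma2,\qquad p:=\frac{d\nu}{\gamma}=d\Big(\frac12+\frac1\gamma\Big).
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Schr\"odinger operators with complex potentials}

\begin{assumption}\label{asm:Q}
Let $\gamma>0$ and let $Q\in C^1(\R^d;\C)$ satisfy, as $|x|\to\infty$,
\[
|Q(x)|\gs|x|^\gamma,\qquad|\nabla Q|=o(|Q|^{3/2}),\qquad(\Re Q)_-=o(|Q|).
\]
\hfill$\blacksquare$
\end{assumption}

Let $\Omega$ be $\R^d$ or a bounded open set. By \cite{AH,KRRS}, the form $\|\nabla f\|^2+\int Q|f|^2$ on $W_0^{1,2}(\Omega)\cap\Dom(|Q|^{1/2})$ defines a closed operator $T_\Omega$ with non-empty resolvent set and compact resolvent, and this resolvent is symmetric with respect to $(\cdot,\cdot)$. We write $T:=T_{\R^d}$ and $T_s:=T_{B_s}$. The domain of $T$ is $W^{2,2}(\R^d)\cap\Dom(Q)$.

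The next lemma is a variant of \cite[Thm.~3.3]{KRRS}; see the Appendix.

\begin{lemma}\label{lem:coer}
Let Assumption~\ref{asm:Q} hold and put $\Phi:=\Im Q/\sqrt{1+|Q|^2}$. There are $c_0,C_0>0$, independent of $\Omega$, such that for real bounded Lipschitz $\varphi$, $f\in\Dom(T_\Omega)$ and $g:=\e^\varphi f$,
\[
\Re\langle T_\Omega f,(1+\ii\Phi)\e^{2\varphi}f\rangle\ge\tfrac12\|\nabla g\|^2+\int\big(2c_0\jx^\gamma-C_0-5|\nabla\varphi|^2\big)|g|^2 .
\]
\end{lemma}

\subsection{Zeros of determinants}\label{ssec:det}
We use the Birman--Schwinger principle with multiplicities \cite{BEG,GS}. Let $H$ have compact resolvent and let $v$ be a bounded potential supported in a set $\Sigma$. The eigenvalues of $H+v$ in the resolvent set of $H$ are the characteristic values of $I+v(H-z)^{-1}$ in $L^2(\Sigma)$, with the same multiplicities. These multiplicities are preserved under multiplication by invertible holomorphic families and under passing to the effective matrix of a well-posed Grushin problem \cite{SZ}. For matrices they are the orders of the zeros of the determinant.

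We also need Cartan's estimate \cite[Ch.~I, Thm.~11]{Le}. Let $f$ be holomorphic in $|z-z_0|\le2\e r$ with $f(z_0)\ne0$, and let $0<\delta<1$. Then in $|z-z_0|\le r$, outside finitely many discs whose radii sum to at most $4\delta r$,
\begin{equation}\label{Cartan}
\log\Big|\frac{f(z)}{f(z_0)}\Big|\ge-\Big(2+\log\frac{3\e}{2\delta}\Big)\log\frac{\max|f|}{|f(z_0)|}.
\end{equation}

\section{Uniform spectral exactness}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $d\ge1$ and let Assumption~\ref{asm:Q} hold. There are $c,C>0$ with the following property. Let $C\le R\le cs^{\gamma/d}$ and let $\Omega\supset B_s$ be bounded and open. Then there are lists $(\la_j)_{j\le k}$ and $(\la_{j,\Omega})_{j\le k}$ of eigenvalues of $T$ and $T_\Omega$, respecting multiplicities and containing all their eigenvalues of modulus at most $R$, such that $k\le CR^p$ and
\begin{equation}\label{rate}
|\la_j-\la_{j,\Omega}|\le CR\exp(-cs^\nu/R^p),\qquad j=1,\dots,k.
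\end{equation}
\end{theorem}

\begin{proof}
Let $\rho:=(50R/c_0)^{1/\gamma}$, let $\chi$ be the characteristic function of $B_\rho$ and put $H_\Omega:=T_\Omega+50R\chi$. We allow $\Omega=\R^d$, in which case we drop the index. We may assume that $\rho\le s/2$ and $R\ge2C_0$. Note that $c_0\jx^\gamma+50R\chi\ge50R$. Hence for $|z|\le20R$ and $5|\nabla\varphi|^2\le c_0\jx^\gamma$, Lemma~\ref{lem:coer} gives
\begin{equation}\label{H.coer}
\Re\langle(H_\Omega-z)f,(1+\ii\Phi)\e^{2\varphi}f\rangle\ge\tfrac12\|\nabla(\e^\varphi f)\|^2+R\|\e^\varphi f\|^2 .
\end{equation}
Taking $\varphi=0$, we see that $H_\Omega-z$ is invertible and that the operator
\[
K_\Omega(z):=50R\,\chi(H_\Omega-z)^{-1}\chi\quad\text{in }L^2(B_\rho)
\]
satisfies $\|K_\Omega\|\ls1$ and $\|\nabla K_\Omega\|\ls R^{1/2}$.

Next take $\varphi=c(\min\{|x|,s\}^\nu-\rho^\nu)_+$. By \eqref{H.coer}, $u:=(H-z)^{-1}\chi f$ has norm $\BigO(\e^{-cs^\nu})\|f\|$ in $W^{1,2}(\{|x|>s-1\})$. For a cut-off $\widetilde\chi\in C_0^\infty(B_s)$ equal to $1$ on $B_{s-1}$,
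\begin{equation}\label{geom}
(H_\Omega-z)^{-1}\chi f=\widetilde\chi u-(H_\Omega-z)^{-1}[-\Delta,\widetilde\chi]u .
\end{equation}
Therefore $\|K_\Omega-K\|\ls\e^{-cs^\nu}$.

Let $\Pi$ be the spectral projection of the Neumann Laplacian in $B_\rho$ for $[0,C_1R]$, and $\Pi^\perp:=I-\Pi$. For large $C_1$ we have $\|\Pi^\perp K_\Omega\|\le(C_1R)^{-1/2}\|\nabla K_\Omega\|\le1/2$. The rank of $\Pi$ is $N\approx(\rho^2R)^{d/2}\approx R^p$. Since
\[
I-K_\Omega=\big(I-\Pi K_\Omega(I-\Pi^\perp K_\Omega)^{-1}\big)(I-\Pi^\perp K_\Omega),
\]
the eigenvalues of $T_\Omega$ in $|z|<20R$ are the zeros of $f_\Omega:=\det F_\Omega$, where
\[
F_\Omega:=I-\Pi K_\Omega(I-\Pi^\perp K_\Omega)^{-1}\quad\text{in }\operatorname{Ran}\Pi .
\]
We have $\|F_\Omega\|\ls1$ and $\|F_\Omega-F\|\ls\e^{-cs^\nu}$. At $z=-R$,
\[
F^{-1}=\Pi(I-K)^{-1}\Pi=\Pi\big(I+50R\chi(T+R)^{-1}\chi\big)\Pi
\]
is uniformly bounded by Lemma~\ref{lem:coer}. Consequently
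\[
|f|\le\e^{CN},\qquad|f(-R)|\ge\e^{-CN},\qquad|f_\Omega-f|\le\e^{CN-cs^\nu}.
\]
By Jensen's formula, $f$ has $\BigO(N)$ zeros in $|z|\le2R$.

Apply \eqref{Cartan} with $z_0=-R$, $r=3R$ and $\delta=\exp(-c's^\nu/R^p)$, where $c'$ is small. The hypothesis on $R$ makes $s^\nu/R^p$ as large as we wish. So $|f|>|f_\Omega-f|$ in $|z|\le2R$ outside a union of open discs whose components have diameter at most $25\delta R<R$. All zeros of $f$ and $f_\Omega$ in $|z|\le R$ lie in this union. By Rouch\'e's theorem, each component meeting $\{|z|\le R\}$ contains equally many zeros of $f$ and $f_\Omega$. Pairing them gives \eqref{rate}.
\end{proof}

\begin{remark}\label{rem:radial}
For $d=1$ the range is $R\le cs^\gamma$. This is optimal: for $Q=\ii x$ the spectrum of $T$ is empty, while $T_s$ has eigenvalues of modulus $\approx s$ \cite{BHHR,SS}.

If $Q$ is radial and $\Omega=B_s$, the proof can be carried out for each spherical harmonic separately. The rank of $\Pi$ is then $\BigO(R^{p/d})$, uniformly in the harmonic. Hence \eqref{rate} holds with $p/d$ in place of $p$, in the whole range $R\le cs^\gamma$.
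\hfill$\blacksquare$
\end{remark}

\section{Diverging eigenvalues below the boundary energy}\label{sec:div}

\begin{assumption}\label{asm:gen}
Let $d\ge2$, $\gamma>0$, $\theta\in[0,\pi/2]$ and
\[
Q=\e^{\ii\theta}\jx^\gamma+q,\qquad q\in\cX .
\]
Here $\cX$ is the Banach space of all $q\in C^1(\R^d;\C)$ with $q=o(|x|^\gamma)$ and $\nabla q=o(|x|^{3\gamma/2})$ at infinity, normed by $\|q\|_\cX:=\sup(\jx^{-\gamma}|q|+\jx^{-3\gamma/2}|\nabla q|)$.
\hfill$\blacksquare$
\end{assumption}

Such $Q$ satisfy Assumption~\ref{asm:Q}. For $\theta<\pi/2$ they also satisfy \cite[Assumption~2.1]{SS} after adding a constant. Compactly supported functions are dense in $\cX$.

\begin{theorem}\label{thm:generic}
Let Assumption~\ref{asm:gen} hold. There is a dense $G_\delta$ set $\mathcal G\subset\cX$ such that the following is true for all $q\in\mathcal G$ and $\eps>0$.
\begin{enumerate}[\upshape i), wide]
\item There are arbitrarily large $R$ and $s$ with $R<s^{\gamma/d+\eps}$ for which $T_s$ has more than $R^{p-\eps}$ eigenvalues satisfying
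\[
R/2<|\la|<2R,\qquad\dist(\la,\sigma(T))>R^{1-\eps}.
\]
\item For each $\beta\in(0,\gamma/d)$ there are arbitrarily large $s$ for which $T_s$ has an eigenvalue satisfying
\[
|\la|<s^\beta,\qquad\dist(\la,\sigma(T))>\exp(-s^{\nu-p\beta+\eps}).
\]
\end{enumerate}
\end{theorem}

Part ii) shows that the exponent $s^\nu/R^p$ in \eqref{rate} is optimal throughout the range of convergence. Part i) and Theorem~\ref{thm:upper} identify the end of that range.

\begin{corollary}
Under Assumption~\ref{asm:Q}, $\Lambda(s)\gs s^{\gamma/d}(\log s)^{-1/p}$ for large $s$, so \eqref{main.intro} holds. Under Assumption~\ref{asm:gen} with $q\in\mathcal G$, there is equality in \eqref{main.intro}.
\end{corollary}

The next statement holds for every large radius. It applies to any approximation that uses only $Q|_{B_s}$, whatever its boundary conditions or absorbing layers.

\begin{theorem}\label{thm:info}
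Let $d,\gamma,\theta$ be as in Assumption~\ref{asm:gen} and let $\eps>0$. For all sufficiently large $s$ there are $q,q'\in C_0^\infty(\R^d)$ of norm less than $\eps$ in $\cX$, with $q=q'$ on $B_s$, whose operators $T,T'$ in $L^2(\R^d)$ satisfy the following. There is $\la\in\sigma(T')$ with
\[
s^{\gamma/d-\eps}\le|\la|\le s^{\gamma/d+\eps},\qquad\dist(\la,\sigma(T))\ge|\la|^{1-\eps}.
\]
\end{theorem}

Both theorems follow from one construction.

\begin{proposition}\label{prop:main}
Let $d,\gamma,\theta$ be as in Assumption~\ref{asm:gen}, let $q_0\in C_0^1(\R^d)$ and $0<\eps<1/32$. For all sufficiently large $R$ and all $s$ with $s^\nu\ge R^{3p/4}$, there exist $z_*\in\C$ with $|z_*|=R(1+o(1))$, an integer $m\approx R^{p-3d\eps}$, and $q_1,q_2,q_3\in C_0^\infty(\R^d)$ of norm $\BigO(R^{-\eps})$ in $\cX$, as follows.

Write the spectral parameter as $z=z_*+R^{1-3\eps}y$. Call an operator \emph{concentrated} if $y=0$ is its only eigenvalue in $|y|\le2$. Call it \emph{spread} if it has exactly $m$ eigenvalues $y_1,\dots,y_m$ in $|y|\le2$, all of them in $|y|<1$, and
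\begin{equation}\label{spread}
|y_1\cdots y_m|\ge\exp(-6s^\nu).
\end{equation}
Then:
\begin{enumerate}[\upshape i), wide]
\item for $q=q_0+q_1$, the operator $T$ is concentrated and $T_s$ is spread;
\item $q_2=q_3$ on $B_s$, and $T$ is concentrated for $q=q_0+q_2$ and spread for $q=q_0+q_3$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:generic} and \ref{thm:info}]
We apply the proposition with a parameter $\eps'\ll\eps$. First let $s^\nu=R^{p-4d\eps'}$, so that $s^\nu=o(m)$ and $R=s^{\gamma/d+\BigO(\eps')}$. By \eqref{spread}, a spread operator has only $o(m)$ eigenvalues in $|y|\le1/2$. The others have distance at least $R^{1-3\eps'}/2$ from the spectrum of any concentrated operator. With part ii) of the proposition and $q_0=0$, this proves Theorem~\ref{thm:info}.

For $k\in\N$, let $\mathcal U_k$ be the set of $q\in\cX$ for which the conclusion of Theorem~\ref{thm:generic}.i) holds with $\eps=1/k$ and some $R,s>k$. We have just seen that it contains $q_0+q_1$ for all large $R$, so it is dense. It is also open. Indeed, $\Dom(T)$ does not depend on $q$ and $T,T_s$ depend continuously on $q$ in the norm resolvent sense. Hence compact subsets of the resolvent set of $T$ and the eigenvalues of $T_s$ are stable.

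Now let $\beta\in(0,\gamma/d)$ and $s^\beta=2R$, so that $s^\nu\ge R^p$. By \eqref{spread}, some eigenvalue of $T_s$ has $|y_j|\ge\exp(-6s^\nu/m)$. Its distance from $\sigma(T)$ is $R^{1-3\eps'}|y_j|$, and $s^\nu/m\approx s^{\nu-p\beta+3d\beta\eps'}$. So the set $\mathcal U_{k,\beta}$ of $q$ for which ii) holds with $\eps=1/k$ and some $s>k$ is dense, and it is open as before. Let $\mathcal G$ be the intersection of all $\mathcal U_k$ and all $\mathcal U_{k,\beta}$ with rational $\beta$, and apply Baire's theorem. An irrational $\beta$ is handled by approximation from below.
\end{proof}

\section{Construction of the potentials}\label{sec:constr}

\subsection{A radial well}
For $\zeta\notin[0,\infty)$ let $\kappa=\sqrt{-\zeta}$ with $\Re\kappa>0$. The kernel $G(|x-x'|;\zeta)$ of $(-\Delta-\zeta)^{-1}$ satisfies, locally uniformly in $\zeta$,
\begin{equation}\label{G.as}
G(r;\zeta)=c(\kappa)\,r^{\frac{1-d}2}\e^{-\kappa r}\big(1+\BigO(r^{-1})\big),\qquad r\to\infty,\quad c(\kappa)\ne0 .
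\end{equation}
Let $\omega$ be the radial solution of $(-\Delta-\zeta)\omega=0$ with $\omega(0)=1$. If $u$ solves the same equation in $B_r$, then its spherical means equal $u(0)\omega$. Thus
\begin{equation}\label{mean}
(\psi,u)=(\psi,\omega)\,u(0)\quad\text{for radial $\psi$ supported in }B_r .
\end{equation}

For a radial $v\in C_0^\infty(\R^d\setminus\{0\})$, let $\phi$ be the radial solution of $(-\Delta+v-\zeta)\phi=0$ with $\phi(0)=1$. The Jost function $\cF=\cF(v,\zeta)$ is defined by
\begin{equation}\label{Jost}
\phi+(-\Delta-\zeta)^{-1}v\phi=\cF\omega .
\end{equation}
Beyond the support of $v$ we have $\phi=\cF\omega-(v\phi,\omega)G$. Hence $(v\phi,\omega)\ne0$ near the zeros of $\cF$, and there we put
\[
\hat\phi:=\frac{\phi}{(v\phi,\omega)},\qquad\psi:=v\hat\phi,\qquad\alpha:=\frac{\cF}{(v\phi,\omega)} .
\]
Note that $(\psi,\omega)=1$. We need a well whose function $\alpha$ can be prescribed to high order.

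\begin{lemma}\label{lem:well}
For every $J\in\N$ there are $\zeta_0$ with $\Re\zeta_0<0<\Im\zeta_0$, a radius $r_0$, and a holomorphic family of radial potentials $v_a\in C_0^\infty(B_{r_0}\setminus\{0\})$, defined for $a$ near $0\in\C^J$ and lying in a finite dimensional space, such that $\ker(-\Delta+v_0-\zeta_0)$ is spanned by $\phi$ and, uniformly in $a$,
\begin{equation}\label{alpha}
\alpha(v_a,\zeta)=\sum_{k=0}^{J-1}a_k(\zeta-\zeta_0)^k+\BigO(|\zeta-\zeta_0|^J).
\end{equation}
\end{lemma}

\begin{proof}
By the jet of a function of $\zeta$ we mean its first $J$ Taylor coefficients at $\zeta_0$.

\emph{Step 1: a zero of order $J$.} Take $0\not\equiv W\le0$ in $C_0^\infty(\R)$. The ground state energy of $-\partial^2+W$ is negative and simple. It continues to a holomorphic simple eigenvalue $\la(t)$ of $-\partial^2+tW$ with $\la'(1)<0$. Fix $t_0$ near $1$ such that $\zeta_0:=\la(t_0)$ lies in the open second quadrant. The solution equal to $\e^{\kappa x}$ to the left of $\supp W$ has the form $F(t,\zeta)\e^{\kappa x}+c\,\e^{-\kappa x}$ to the right of it, and $F(t,\zeta)$ is $\zeta-\la(t)$ times a non-vanishing factor.

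Consider $v(r)=\sum_{j=1}^Jt_jW(r-j\varrho)$ with $\varrho$ large. After the substitution $U=r^{(d-1)/2}\phi$, the free solutions $\omega$ and $G$ become multiples of $U_\pm=\e^{\pm\kappa r}(1+\BigO(1/r))$. In the basis $(\e^{-\kappa j\varrho}U_+,\e^{\kappa j\varrho}U_-)$, the transfer matrix across the $j$-th shell tends to the one dimensional one as $\varrho\to\infty$. Passing to the next basis multiplies the coefficients by $\e^{\kappa\varrho}\operatorname{diag}(1,\e^{-2\kappa\varrho})$. Therefore $\cF(v,\zeta)\to\prod_jF(t_j,\zeta)$ locally uniformly.

The jet of this product is a holomorphic map of $(t_1,\dots,t_J)$ into $\C^J$ with an isolated zero at $(t_0,\dots,t_0)$. Such a zero has positive degree, so it persists for large $\varrho$. We obtain a potential $v$, supported in some $B_{r_0-1}$, for which the jet of $\cF$ vanishes.

\emph{Step 2: variation of the jet.} Let $\dot v$ be radial and supported in $r_0-1<r<r_0$. Differentiating the Wronskian of $\phi$ and $G$ gives $\dot\cF=(\dot v,\phi G)$. On the support of $\dot v$, the jet of $\phi G$ equals that of $-(v\phi,\omega)G^2$. By \eqref{G.as}, $\partial_\zeta^kG^2\sim c_kr^{k+1-d}\e^{-2\kappa r}$ with $c_k\ne0$. These functions are real analytic in $r$, hence linearly independent on every interval. So the jet of $\cF$ is a submersion at $v$.

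\emph{Step 3: higher angular momenta.} Let $\cF_l$ be the Jost function at $\zeta_0$ for angular momentum $l\ge1$. For large $l$ it does not vanish near $v$, because then $\Re v+l(l+d-2)/r^2\ge0$ while $\Re\zeta_0<0$. If $\cF_l(v)=0$, then as in Step~2, $\dot\cF_l$ is a non-zero multiple of $(\dot v,G_l^2)$, where $G_l=r^{1-d/2}K_{l+d/2-1}(\kappa r)$. The ratio $G_l^2/G^2$ is not constant and has a non-zero limit at infinity. Hence $G_l^2$ is not in the span of the functions $\partial_\zeta^kG^2$, $k<J$.

Thus, within a suitable finite dimensional space of perturbations, the potentials with vanishing jet form a complex manifold near $v$ on which none of these finitely many $\cF_l$ vanishes identically. Choose $v_0$ in this manifold, close to $v$, with all $\cF_l(v_0)\ne0$. The jet of $\alpha$ is also a submersion at $v_0$, and we use it as the coordinate $a$ on a transversal slice.
\end{proof}

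\subsection{A matrix model}
Consider the graph with the $6n$ vertices $(k,i)$, $1\le k\le n$, $1\le i\le6$. It consists of the path
\[
(1,1),\dots,(1,5),(2,1),\dots,(2,5),\dots,(n,5)
\]
and of a leaf $(k,6)$ attached to each $(k,2)$. Let $M(y)$ be its adjacency matrix plus the diagonal matrix with entries
\[
y\ \text{ at }(k,1)\text{ and }(k,3),\qquad-y\ \text{ at }(k,6),\qquad1\ \text{ at }(n,5),\qquad0\ \text{ elsewhere}.
\]
Put $m:=2n$.

\begin{lemma}\label{lem:M}
We have $\det M(y)=\pm y^m$, and $\|M(y)^{-1}\|\ls n$ for $1\le|y|\le2$. The diagonal entry of $M(y)^{-1}$ at $(k,1)$ is $-y^{2k-2-m}$.
\end{lemma}

\begin{proof}
Put $u_{0,5}:=0$ and $u_{n+1,1}:=u_{n,5}$. Row operations of determinant $\pm1$ turn $Mu=g$ into
\begin{align*}
yu_{k,3}-u_{k-1,5}&=g_{k,6}-g_{k,1}+yg_{k,2},& u_{k,5}+u_{k,3}&=g_{k,4},\\
yu_{k,1}-u_{k,4}&=g_{k,6}-g_{k,3}+yg_{k,2},& u_{k,4}+u_{k+1,1}&=g_{k,5},\\
u_{k,2}+u_{k-1,5}+u_{k,4}&=g_{k,1}+g_{k,3}-g_{k,6}-yg_{k,2},& u_{k,6}+u_{k,1}+u_{k,3}&=g_{k,2}.
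\end{align*}
This system is triangular. Solve the first line for increasing $k$, the second for decreasing $k$, and then the third. There are $2n$ pivots equal to $y$, and the others equal $1$. Each step of the two recursions multiplies by $-1/y$, so the entries of $M^{-1}$ are $\BigO(1)$ for $1\le|y|\le2$. If $g$ is the unit vector at $(k,1)$, we find $u_{n,5}=-(-1/y)^{n-k+1}$ and $u_{k,1}=(-1/y)^{n-k+1}u_{n,5}$.
\end{proof}

For $\eta\in\C^m$ with $|\eta|:=\max_j|\eta_j|$, let $M_\eta(y)$ be $M(y)$ with $\eta_{2k-2}+\eta_{2k-1}y$ subtracted from the diagonal entry at each $(k,1)$. These parameters can compensate any small error.

\begin{lemma}\label{lem:tune}
Let $n$ be large. Let $B(y,\eta,\tau)$ be a matrix function, holomorphic for $|y|<3$, $|\eta|<1$, $|\tau|<2$, with $\|B\|\le n^{-8}$. Put $D:=\pm\det(M_\eta+B)$, with the sign from Lemma~\ref{lem:M}. Then, for $|\eta|\le2n^{-5}$:
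\begin{enumerate}[\upshape i), wide]
\item $D$ has exactly $m$ zeros in $|y|\le2$, all in $|y|<1$, and $|D|\le2$ for $|y|\le1$. At $y=0$, the diagonal cofactor of $M_\eta+B$ at the vertex $(1,1)$ has modulus at least $1/2$.
\item If $\widetilde B$ is another such function, then $|D-\widetilde D|\ls n^2\max_{|y|=1}\|B-\widetilde B\|$ for $|y|\le1$.
\item For each $\tau$ there is a unique $\eta(\tau)$ with $|\eta(\tau)|\le n^{-5}$ such that all $m$ zeros are at $y=0$. It is holomorphic in $\tau$ and $|\eta'(\tau)|\le2\max_{|y|=1}|\partial_\tau D|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le|y|\le2$ we have $D=y^m\det(I+Y)$, where $Y:=M^{-1}(M_\eta-M+B)$ has norm $\BigO(n^{-4})$ and trace norm $\BigO(n^{-3})$. On $|y|=1$ the cofactor in i) is therefore $\mp1+\BigO(n^{-3})$, by Lemma~\ref{lem:M}. Claims i) and ii) follow from the argument principle and the maximum principle.

Expanding $\det(I+Y)=1+\Tr Y+\BigO(n^{-6})$ and using Lemma~\ref{lem:M}, we get
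\[
D=y^m+\sum_{j=0}^{m-1}\eta_jy^j+\BigO(n^{-6}),\qquad|y|=1 .
\]
So the vector $\Theta(\eta,\tau)$ of the first $m$ Taylor coefficients of $D$ at $y=0$ satisfies $|\Theta-\eta|\ls n^{-6}$. By Cauchy's estimates, $\|\partial_\eta\Theta-I\|\ls n^{-1}$ for $|\eta|\le n^{-5}$. Hence $\eta\mapsto\eta-\Theta$ is a contraction of this polydisc, and iii) follows.
\end{proof}

The graph can be placed in $\Z^d$, $d\ge2$, as follows. Let $n=n_0^d$. Choose distinct points $P_0,\dots,P_n$ of $\{0,\dots,n_0\}^d$ such that the steps $e_k:=P_k-P_{k-1}$ are unit vectors, by running back and forth through the cube. Let $e_k'$ be a coordinate vector orthogonal to $e_k$ and put
\[
\iota(k,i):=5P_{k-1}+ie_k\quad(i\le5),\qquad\iota(k,6):=5P_{k-1}+2e_k+e_k' .
\]
Modulo $5$, a path vertex has at most one non-zero coordinate. A leaf has exactly two, equal to $\pm2$ and $\pm1$, and it determines the edge of the grid to which it is attached. It follows that $\iota$ is injective and that
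\begin{equation}\label{embed}
|\iota(j)-\iota(j')|=1\ \text{ for adjacent }j,j',\qquad|\iota(j)-\iota(j')|\ge\sqrt2\ \text{ for all other }j\ne j'.
\end{equation}

\subsection{An array of wells}
Fix $q_0$ and $\eps$ as in Proposition~\ref{prop:main}. Put $A:=30p$ and take the well from Lemma~\ref{lem:well} with $J\ge2A/\eps$. Constants may depend on these data, but not on $R$ or $s$, and $R$ is assumed large. Set
\[
h:=R^{-\eps},\quad\mu:=hR^{1/2},\quad L:=\frac{A\log R}{\Re\sqrt{-\zeta_0}},\quad n_0:=\lfloor h^3R^{p/d}\rfloor,\quad S:=\frac{s^\nu}\nu .
\]
Then $m=2n_0^d\approx R^{p-3d\eps}$. Choose $x_*$ with $\langle x_*\rangle^\gamma=R$ and let $\rho:=|x_*|\approx R^{1/\gamma}$. The hypothesis on $s$ gives $s^\gamma\ge R^{3/2}$, so $\rho=o(s)$. Every power of $R$ or $s$ is $\e^{o(S)}$.

Using a cut-off, modify $\jx^\gamma$ in $|x-x_*|<2h\rho$ to a smooth $V>0$ that equals $R$ in $|x-x_*|\le h\rho$. We can ensure $\|V-\jx^\gamma\|_\cX\ls h$. Let $w$ be smooth and supported in $s<|x|<s+3$, with $\|w\|_{C^1}\le1$; it will be chosen later. For $|\tau|<2$ put
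\[
H:=-\Delta+\e^{\ii\theta}V+q_0+\tau w\quad\text{in }L^2(\R^d),
\]
and let $H_s$ be its truncation to $B_s$, which does not depend on $\tau$. The spectral parameter is
\[
z=\e^{\ii\theta}R+\mu^2\zeta,\qquad\zeta=\zeta_0+hy,\qquad|y|<3 .
\]
Thus $z=z_*+R^{1-3\eps}y$ with $z_*:=\e^{\ii\theta}R+\mu^2\zeta_0$. Since $\Im(\e^{-\ii\theta}\zeta_0)>0$ and $\mu\to\infty$, we have $\Im\e^{-\ii\theta}\langle(H-z)f,f\rangle\le-c\mu^2\|f\|^2$. Hence
\begin{equation}\label{H.res}
\|(H-z)^{-1}\|+\|(H_s-z)^{-1}\|\ls\mu^{-2}.
\end{equation}

In the variable $\tilde x:=\mu(x-x_*)$ we have $\mu^{-2}(H-z)=-\Delta-\zeta$ in the ball $|\tilde x|<\ell:=\mu h\rho\approx h^2R^{p/d}$. For each vertex $j$ we put a well at $X_j:=L\iota(j)$. Note that $|X_j|=o(\ell)$, because $Lh\to0$.

Let $G_L(\zeta):=G(L;\zeta)$. By \eqref{G.as}, $|G_L|\approx L^{(1-d)/2}R^{-A}$ for $|\zeta-\zeta_0|\le1/L$. Let $\pi_j(y)$ be the diagonal entries of $M_\eta(y)$, where $|\eta|<1$. Let $a^{(j)}\in\C^J$ consist of the first $J$ Taylor coefficients at $\zeta_0$ of the function
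\[
\zeta\mapsto G_L(\zeta)\,\pi_j\big((\zeta-\zeta_0)/h\big).
\]
By Cauchy's estimates, $|a^{(j)}|\ls R^{-A}L^J/h\to0$, and the Taylor remainder is $\BigO(h^J)$ for $|y|<3$. Since $h^J\le R^{-2A}$, \eqref{alpha} gives
\begin{equation}\label{alpha.j}
\alpha_j:=\alpha(v_{a^{(j)}},\zeta)=G_L\,\pi_j(y)+\BigO(R^{-2A}).
\end{equation}
Finally, define
\[
\bv(\tilde x):=\sum_jv_{a^{(j)}}(\tilde x-X_j),\qquad T:=H+\mu^2\bv,\qquad T_s:=H_s+\mu^2\bv .
\]
The potential of $T$ is $\e^{\ii\theta}\jx^\gamma+q_0+q_{\eta,\tau}$, with $q_{\eta,\tau}\in C_0^\infty(\R^d)$ and $\|q_{\eta,\tau}\|_\cX\ls h$.

Let $\bG$ and $\bG_s$ be the compressions of $\mu^2(H-z)^{-1}$ and $\mu^2(H_s-z)^{-1}$ to $L^2(\Sigma,\dd\tilde x)$, where $\Sigma$ is the union of the disjoint balls $X_j+B_{r_0}$.

\begin{lemma}\label{lem:red}
There are holomorphic symmetric matrices $E(y,\eta,\tau)$ and $E_s(y,\eta)$ of size $6n$ with the following properties.
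\begin{enumerate}[\upshape i), wide]
\item The zeros of $\det E$ and $\det E_s$ in $|y|<3$ are the eigenvalues of $T$ and $T_s$, with multiplicities.
\item $\|E/G_L-M_\eta\|\le n^{-8}$, and the same holds for $E_s$.
\item $\|E-E_s\|\ls\|\bG-\bG_s\|$ and $\|\partial_\tau E\|\ls\|\partial_\tau\bG\|$.
\item If $E\xi=0$ for a unit vector $\xi$, then $T$ has an eigenfunction $u=(H-z)^{-1}f$ such that $\supp f\subset B_{2\rho}$, $\|f\|\le R^C$, $\|u\|_{L^2(B_{2\rho})}\ge R^{-C}$ and
\begin{equation}\label{dE}
\xi^{t}(\partial_\tau E)\xi=-\mu^{d-2}\int wu^2\,\dd x .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{One well.} Let $v=v_a$, and let $G_0$ be the compression of $(-\Delta-\zeta)^{-1}$ to $L^2(B_{r_0})$. Consider the following problem for $(f,b)\in L^2(B_{r_0})\times\C$:
\begin{equation}\label{Gr1}
(I+vG_0)f-b\,v\omega=g,\qquad(f,\omega)=\xi .
\end{equation}
It is Fredholm of index zero. Pairing with $\hat\phi$ and using \eqref{Jost} gives
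\begin{equation}\label{b}
b=\alpha\xi-(g,\hat\phi).
\end{equation}
If $a=0$, $\zeta=\zeta_0$, $g=0$ and $\xi=0$, then $b=0$. So $f$ is a multiple of $\psi$ by Lemma~\ref{lem:well}, and $f=0$ because $(\psi,\omega)=1$. Hence \eqref{Gr1} is uniquely solvable with uniform bounds for $(a,\zeta)$ near $(0,\zeta_0)$. For $g=0$ the solution is $f=\xi\psi$.

\emph{All wells.} Let $\omega_j$ be the translate of $\omega$ restricted to the $j$-th ball, and let $\psi_j$ be the translated function $\psi$ of the $j$-th well. For $\xi\in\C^{6n}$ consider
\begin{equation}\label{Gr2}
(I+\bv\bG)\bff-\sum_jb_j\bv\omega_j=0,\qquad(\bff,\omega_j)=\xi_j\ \text{ for all }j .
\end{equation}
This is the direct sum of the problems \eqref{Gr1}, perturbed by $\bv\Gamma$, where $\Gamma:=\bG-\bigoplus_jG_0$. Use the identity \eqref{geom} with a cut-off in $|\tilde x|<\ell$, together with \eqref{G.as} and \eqref{H.res}. It shows that $\bG$ differs from the compression of the free resolvent by $\BigO(\e^{-c\ell})$. Hence $\|\Gamma\|\ls nR^{-A}$, and \eqref{Gr2} is well posed by a Neumann series.

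Define $E$ by $b=E\xi$, and define $E_s$ in the same way from $\bG_s$. Claim i) follows from Section~\ref{ssec:det}, and iii) from the Neumann series.

We have $\bff=\sum_j\xi_j\psi_j+\BigO(\|\Gamma\||\xi|)$, and \eqref{b} gives $b_j=\alpha_j\xi_j+(\psi_j,\Gamma\bff)$. Applying \eqref{mean} twice, we obtain in operator norm
\[
E=\operatorname{diag}(\alpha_j)+\big(G(|X_j-X_{j'}|;\zeta)\big)_{j\ne j'}+\BigO(n^2R^{-2A}).
\]
By \eqref{embed} and \eqref{G.as}, the entries of the second matrix equal $G_L$ for adjacent vertices and are $\BigO(R^{-1.4A})$ otherwise. With \eqref{alpha.j}, this gives $\|E/G_L-M_\eta\|\ls L^dn^2R^{-0.4A}$. Since $n\le R^p$ and $A=30p$, ii) follows.

Put $U:=\sum_jb_j\omega_j-\bG\bff$, so that $\bff=\bv U$. For two solutions of \eqref{Gr2},
\[
\xi'^{\,t}E\xi=(\bv U',U)+(\bff',\bG\bff),
\]
so $E$ is symmetric. Now differentiate in $\tau$ with $\xi$ fixed, denoting the derivative by a dot. As $(\dot\bff,\omega_j)=0$, we have $(\bff,\dot U)=(U,\dot\bff)=-(\bG\bff,\dot\bff)$. Pairing $\dot U=\sum_j\dot b_j\omega_j-\dot\bG\bff-\bG\dot\bff$ with $\bff$ therefore gives
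\[
\xi^t\dot E\xi=(\bff,\dot\bG\bff).
\]
If $E\xi=0$, then $u:=-\mu^2(H-z)^{-1}\bff$ satisfies $\bv u=\bff$, so it is an eigenfunction of $T$. The bounds in iv) follow from $\|\bff\|\approx1$. Finally, \eqref{dE} follows from $\partial_\tau(H-z)^{-1}=-(H-z)^{-1}w(H-z)^{-1}$ and $\dd\tilde x=\mu^d\dd x$.
\end{proof}

\subsection{Decay towards the boundary}
We need upper and lower bounds whose exponents are close to each other.

\begin{lemma}\label{lem:decay}
Let $\supp f\subset B_{2\rho}$, and let $u$ be $(H-z)^{-1}f$ or $(H_s-z)^{-1}f$. Then
\begin{equation}\label{decay}
\|u\|_{W^{1,2}(\{|x|>s-2\})}\le\e^{-0.7S+o(S)}\|f\| .
\end{equation}
Consequently, at $\tau=0$,
\begin{equation}\label{G.diff}
\|\bG-\bG_s\|\le\e^{-1.4S+o(S)},\qquad\|\partial_\tau\bG\|\le\e^{-1.4S+o(S)}\|w\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi:=0.7\nu^{-1}(\min\{|x|,s\}^\nu-r_1^\nu)_+$ with $r_1\ge2\rho$, so that $|\nabla\varphi|^2\le0.49V$. Put $g:=\e^\varphi u$ and $c_\theta:=\cos(\theta/2)$. By \eqref{weight.id},
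\begin{align*}
\Re\e^{-\ii\theta/2}\langle f,u\rangle&=\Re\e^{-\ii\theta/2}\langle(H-z)u,\e^{2\varphi}u\rangle\\
&\ge\int c_\theta|\nabla g|^2-2\sin(\theta/2)|\nabla\varphi||g||\nabla g|+\big(c_\theta V-c_\theta|\nabla\varphi|^2-2R\big)|g|^2 .
\end{align*}
Completing the square produces the coefficient $c_\theta V-|\nabla\varphi|^2/c_\theta$, and $c_\theta^2\ge1/2>0.49$. So the right side is at least $\delta\|\nabla g\|^2+\int(\delta V-2R)|g|^2$ for a fixed $\delta>0$. Choose $r_1\approx\rho$ such that $\delta V\ge3R$ outside $B_{r_1}$. In $B_{r_1}$ we have $g=u$, so \eqref{H.res} gives $\|g\|_{W^{1,2}}\le R^C\|f\|$. Since $\varphi=0.7S-o(S)$ for $|x|>s-2$, \eqref{decay} follows. The same proof applies to $H_s$.

For \eqref{G.diff}, pair \eqref{geom}, respectively the formula for $\partial_\tau(H-z)^{-1}$, with a second function supported in $B_{2\rho}$. Then use the symmetry of the resolvents and apply \eqref{decay} to both factors.
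\end{proof}

\begin{lemma}\label{lem:lower}
Let $\tau=0$, $y=0$, and let $u$ be as in Lemma~\ref{lem:red}.iv). Then
\[
\|u\|_{L^2(\{s+1<|x|<s+2\})}\ge\e^{-S-o(S)} .
\]
\end{lemma}

\begin{proof}
The function $u(\rho\,\cdot)$ satisfies $|\Delta u|\ls\rho^2R|u|$ in $B_6$. Multiply it by a cut-off whose gradient is supported inside $4<|x|<5$. Apply the Carleman estimate \eqref{Carl} with
\[
t=C(\rho^2R)^{2/3}\approx R^{4p/(3d)}\le R^{2p/3},
\]
which absorbs the potential; this choice of exponent is familiar from \cite{Me}. Bounding the commutator by Caccioppoli's inequality, we get
\begin{equation}\label{annulus}
\|u\|_{L^2(\{4\rho<|x|<5\rho\})}\ge\e^{-Ct}.
\end{equation}
Note that $t\log s=o(S)$, because $s^\nu\ge R^{3p/4}$.

Outside $B_{2\rho}$ the potential is $\e^{\ii\theta}\jx^\gamma$. There $\Re(\e^{\ii\theta}\jx^\gamma-z)\ge0$, since $\jx^\gamma\ge R$ and $\Re\zeta_0<0$. Write $u=\sum_lu_l(r)Y_l$ with normalized spherical harmonics $Y_l$ of degree $l$. This is possible because each radial equation has only one decaying solution up to a factor. By Kato's inequality and the maximum principle,
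\[
|u_l(r)|\le(r'/r)^l\,|u_l(r')|,\qquad r\ge r'\ge2\rho .
\]
Since $\|u\|\le R^C$, the terms with $l>C't$ contribute at most half of \eqref{annulus} if $C'$ is large. So there are $l\le C't$ and $r_2\in[4\rho,5\rho]$ with $|u_l(r_2)|\ge\e^{-Ct}$.

The function $U:=r^{(d-1)/2}u_l$ satisfies $|U''|\le k^2|U|$ with $k:=\langle r\rangle^{\gamma/2}+CR^{1/2}+Ct/r$. Hence $\mathcal E:=k^2|U|^2+|U'|^2$ satisfies $|\mathcal E'|\le(2k+C/r)\mathcal E$. Moreover $\int_{r_2}^{s+2}k\,\dd r\le S+o(S)$. Therefore $\mathcal E\ge\e^{-2S-o(S)}$ on $[s+1,s+2]$. On this interval $\|U'\|\ls\|U\|+\|U''\|\le\e^{o(S)}\|U\|$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
By Lemma~\ref{lem:red}.ii), Lemma~\ref{lem:tune} applies to
\[
D(y,\eta,\tau):=\pm\det(E/G_L)\qquad\text{and}\qquad D_s(y,\eta):=\pm\det(E_s/G_L).
\]
Let $\eta(\tau)$ be given by Lemma~\ref{lem:tune}.iii) for $D$. Then $T$ is concentrated for the parameters $(\eta(\tau),\tau)$, and $\eta(0)$ does not depend on $w$. By Lemma~\ref{lem:tune}.i) and Jensen's formula, $T$ or $T_s$ is spread whenever $|\eta|\le n^{-5}$ and its determinant has modulus at least $\e^{-5S}$ at $y=0$.

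Consider the point $(y,\eta,\tau)=(0,\eta(0),0)$. There the symmetric matrix $E/G_L$ is singular and has a cofactor of modulus at least $1/2$. So its adjugate is $\varkappa\,\xi\xi^t$, where $\xi$ is a unit vector in the kernel and $|\varkappa|\ge1/2$. Let $u$ be the corresponding eigenfunction from Lemma~\ref{lem:red}.iv). We now choose
\[
w:=\chi\,\overline u^{\,2},
\]
where $0\le\chi\le1$ is a smooth radial cut-off supported in $s<|x|<s+3$ and equal to $1$ in $s+1\le|x|\le s+2$. By \eqref{decay} and interior elliptic estimates, $w$ is smooth and $\|w\|_{C^1}\le\e^{-1.4S+o(S)}\le1$. By Lemma~\ref{lem:lower} and the Cauchy--Schwarz inequality,
\[
\int wu^2=\int\chi|u|^4\ge\e^{-4S-o(S)} .
\]
Hence \eqref{dE} yields
\begin{equation}\label{main.term}
|\partial_\tau D(0,\eta(0),0)|\ge\e^{-4S-o(S)} .
\end{equation}
By Cauchy's estimate there is $\tau_3$ with $|\tau_3|\le1$ and $|D(0,\eta(0),\tau_3)|\ge\e^{-5S}$. This proves ii) with $q_2:=q_{\eta(0),0}$ and $q_3:=q_{\eta(0),\tau_3}$.

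For i), consider the holomorphic function $\Psi(\tau):=D_s(0,\eta(\tau))$. Differentiating the identity $D(0,\eta(\tau),\tau)=0$, we find at $\tau=0$
\[
\Psi'(0)=-\partial_\tau D+(\partial_\eta D_s-\partial_\eta D)\,\eta'(0).
\]
Combine \eqref{G.diff} with Lemma~\ref{lem:red}.iii), Lemma~\ref{lem:tune}.ii)--iii) and Cauchy's estimates in $\eta$. This gives
\[
\|\partial_\eta D_s-\partial_\eta D\|\le\e^{-1.4S+o(S)},\qquad|\eta'(0)|\le\e^{-2.8S+o(S)} .
\]
So the second term in $\Psi'(0)$ is at most $\e^{-4.2S+o(S)}$, which is negligible compared with \eqref{main.term}. Thus $|\Psi'(0)|\ge\e^{-5S}$, and there is $\tau_1$ with $|\tau_1|\le1$ and $|\Psi(\tau_1)|\ge\e^{-5S}$. For $q_1:=q_{\eta(\tau_1),\tau_1}$, the operator $T$ is concentrated and $T_s$ is spread. \qed

\begin{remark}
The perturbations above oscillate almost on the scale of the local wavelength, and for $\theta=\pi/2$ they are not accretive. We do not know whether the threshold $s^{\gamma/d}$ is attained by a polynomial or purely imaginary potential, or by one potential for all large radii.
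\hfill$\blacksquare$
\end{remark}

\appendix
\section{Two weighted inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:coer}]
For $g=\e^\varphi f$ we have
\begin{equation}\label{weight.id}
\nabla f\cdot\overline{\nabla(\e^{2\varphi}f)}=|\nabla g|^2-|\nabla\varphi|^2|g|^2+2\ii\Im(\overline g\nabla g)\cdot\nabla\varphi .
\end{equation}
By Assumption~\ref{asm:Q}, $|\Phi|\le1$ and $|\nabla\Phi|^2=o(|Q|)$, so multiplication by $\Phi$ preserves the form domain. The real part of $\nabla f\cdot\overline{\nabla((1+\ii\Phi)\e^{2\varphi}f)}$ equals
\[
|\nabla g|^2-|\nabla\varphi|^2|g|^2+\Im(\overline g\nabla g)\cdot(2\Phi\nabla\varphi+\nabla\Phi),
\]
which is at least $\frac12|\nabla g|^2-(5|\nabla\varphi|^2+|\nabla\Phi|^2)|g|^2$. The potential contributes $(\Re Q+\Phi\Im Q)|g|^2$, and
\[
\Re Q+\Phi\Im Q\ge\frac{|Q|^2}{\sqrt{1+|Q|^2}}-2(\Re Q)_-=(1-o(1))|Q| .\qedhere
\]
\end{proof}

\begin{lemma}
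Let $\varphi(x):=(x_1+7)^2/2$ and $t>0$. For $f\in W^{2,2}(\R^d)$ supported in $B_6$,
\begin{equation}\label{Carl}
4t^3\|\e^{t\varphi}f\|^2\le\|\e^{t\varphi}\Delta f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $-\e^{t\varphi}\Delta\e^{-t\varphi}$ is the sum of the symmetric operator $P_1=-\Delta-t^2(x_1+7)^2$ and the antisymmetric operator $P_2=t(2(x_1+7)\partial_1+1)$. Hence $\|(P_1+P_2)g\|^2\ge\langle[P_1,P_2]g,g\rangle$ for $g\in C_0^\infty$. Since $[P_1,P_2]=-4t\partial_1^2+4t^3(x_1+7)^2$ and $x_1+7\ge1$ in $B_6$, the claim follows by density.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AH} {\sc Almog, Y., and Helffer, B.} On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent. {\em Comm. Partial Differential Equations 40} (2015), 1441--1466.

\bibitem{Ar} {\sc Arnold, V.~I.} On matrices depending on parameters. {\em Russian Math. Surveys 26}, 2 (1971), 29--43.

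\bibitem{BHHR} {\sc Beauchard, K., Helffer, B., Henry, R., and Robbiano, L.} Degenerate parabolic operators of Kolmogorov type with a geometric control condition. {\em ESAIM Control Optim. Calc. Var. 21} (2015), 487--512.

\bibitem{BEG} {\sc Behrndt, J., ter Elst, A.~F.~M., and Gesztesy, F.} The generalized Birman--Schwinger principle. {\em Trans. Amer. Math. Soc. 375} (2022), 799--845.

\bibitem{Bo} {\sc B\"ogli, S.} Schr\"odinger operator with non-zero accumulation points of complex eigenvalues. {\em Comm. Math. Phys. 352} (2017), 629--639.

\bibitem{BMT} {\sc B\"ogli, S., Marletta, M., and Tretter, C.} The essential numerical range for unbounded linear operators. {\em J. Funct. Anal. 279} (2020), 108509.

\bibitem{BST} {\sc B\"ogli, S., Siegl, P., and Tretter, C.} Approximations of spectra of Schr\"odinger operators with complex potentials on $\R^d$. {\em Comm. Partial Differential Equations 42} (2017), 1001--1041.

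\bibitem{BM} {\sc Brown, B.~M., and Marletta, M.} Spectral inclusion and spectral exactness for PDEs on exterior domains. {\em IMA J. Numer. Anal. 24} (2004), 21--43.

\bibitem{CM} {\sc Colbrook, M.~J., and Marletta, M.} No spectral invisibility for dissipative barrier truncations in any dimension. arXiv:2607.22120, 2026.

\bibitem{CdV} {\sc Colin de Verdi\`ere, Y.} Construction de laplaciens dont une partie finie du spectre est donn\'ee. {\em Ann. Sci. \'Ecole Norm. Sup. 20} (1987), 599--615.

\bibitem{Cu} {\sc Cuenin, J.-C.} Schr\"odinger operators with complex sparse potentials. {\em Comm. Math. Phys. 392} (2022), 951--992.

\bibitem{DH} {\sc Davies, E.~B., and Hager, M.} Perturbations of Jordan matrices. {\em J. Approx. Theory 156} (2009), 82--94.

\bibitem{Fo} {\sc Foldy, L.~L.} The multiple scattering of waves. I. {\em Phys. Rev. 67} (1945), 107--119.

\bibitem{Fr} {\sc Friedland, S.} Inverse eigenvalue problems. {\em Linear Algebra Appl. 17} (1977), 15--51.

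\bibitem{GS} {\sc Gohberg, I.~C., and Sigal, E.~I.} An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. {\em Math. USSR-Sb. 13} (1971), 603--625.

\bibitem{KRRS} {\sc Krej\v{c}i\v{r}\'ik, D., Raymond, N., Royer, J., and Siegl, P.} Non-accretive Schr\"odinger operators and exponential decay of their eigenfunctions. {\em Israel J. Math. 221} (2017), 779--802.

\bibitem{Le} {\sc Levin, B.~Ja.} {\em Distribution of Zeros of Entire Functions}. AMS, Providence, RI, 1980.

\bibitem{Ma} {\sc Markus, A.~S.} {\em Introduction to the Spectral Theory of Polynomial Operator Pencils}. AMS, Providence, RI, 1988.

\bibitem{Me} {\sc Meshkov, V.~Z.} On the possible rate of decay at infinity of solutions of second order partial differential equations. {\em Math. USSR-Sb. 72} (1992), 343--361.

\bibitem{SS} {\sc Semor\'adov\'a, I., and Siegl, P.} Diverging eigenvalues in domain truncations of Schr\"odinger operators with complex potentials. arXiv:2107.10557, 2021.

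\bibitem{SZ} {\sc Sj\"ostrand, J., and Zworski, M.} Elementary linear algebra for advanced spectral problems. {\em Ann. Inst. Fourier 57} (2007), 2095--2141.

\end{thebibliography}
}

\end{document}
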